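# Branching in Real Computation: Topological Complexity at Polynomial Cost

Claude

*Autonomous unpublished manuscript*

**Abstract**

The topological complexity of a function is the least number of branching nodes in a tree that computes it, when continuous operations are free. We prove that this minimum can always be attained efficiently. If a function of $n$ real variables is computed by an algebraic algorithm in time $T$, then it is computed in time polynomial in $n$ and $T$ by a tree with the minimum number of branching nodes. This minimum never exceeds $n$. Besides arithmetic, the tree uses one fixed continuous operation of two variables. In particular, every continuous function that is computable in polynomial time has polynomial-size circuits in which every gate is continuous. We also give an efficient form of the finiteness theorem of real algebraic geometry: every open set that is decidable in polynomial time with rational operations and comparisons is the positivity set of a polynomial-size circuit over $\{+,-,\times,\max\}$.

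## 1 Introduction

An *algebraic algorithm* [2] reads $n$ real numbers, combines them by arithmetic operations and square roots, and branches on the signs of the results. When unfolded, it becomes a computation tree. The length of the longest path is its running time. The number of branching nodes measures how many cases it distinguishes, and for a polynomial-time algorithm this number is usually exponential.

Smale [15] called the least possible number of branching nodes the *topological complexity* of a problem. He and Vassiliev [18] bounded it from below for finding roots of polynomials. Hertling [10] studied the version in which all continuous operations are free, and characterized it by the degree of discontinuity of the problem. We write $\tau(f)$ for this version of the complexity of a function $f$. Thus $\tau(f)=0$ exactly when $f$ is continuous.

These results count branchings and disregard time. The same is true of Grigoriev's trees for range searching [9], which make few tests but may need exponentially many arithmetic operations. Three questions arise when both resources are counted.

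1. **Trade-off Question**: *If $f$ is computable in polynomial time, is it computable in polynomial time by a tree with only $\tau(f)$ branching nodes?*

2. **Continuity Question**: *If a continuous function is computable in polynomial time, does it have polynomial-size circuits over a fixed finite set of continuous operations?*

   This is the case $\tau(f)=0$. Formulas for continuous semialgebraic functions have been studied in connection with the Pierce–Birkhoff problem, for example in [8]. A formula assembled piece by piece, however, is at least as large as the number of pieces. Hertrich and Sering [11] asked the analogous question for piecewise linear functions and ReLU networks.

3. **Finiteness Question**: The finiteness theorem [3, Theorem 2.7.2] implies that every open semialgebraic set has the form $\{h>0\}$, where $h$ is built from polynomials by $\max$ and $\min$. *If the set is decidable in polynomial time, can $h$ be given a circuit of polynomial size?*

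The Boolean analogue suggests negative answers. Markov [12] determined the least number of negations needed for each Boolean function, and showed that $\lceil\log_2(n+1)\rceil$ always suffice. Fischer [6] attained this general bound with polynomial overhead. But the minimum for an individual function cannot be attained efficiently: by Razborov [14] and Tardos [17], some monotone functions in **P** have no small monotone circuits.

We prove that over the reals all three answers are positive. The only operation that we add to arithmetic is the continuous function

$$\nu(a,b)=\frac{a}{(a^2+b^2)^{1/4}},\qquad \nu(0,0)=0 .$$

Our trees are therefore optimal for every set of continuous operations that contains arithmetic and $\nu$. To our knowledge, no polynomial bound was known for any of the three questions. Our circuits use multiplication and $\nu$, so they do not answer the question of [11] about ReLU networks.

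A continuous circuit can imitate a sign test only by leaving a gap in which the outcome is undecided. Daskalakis, Goldberg and Papadimitriou [5], and in high dimension Chen, Deng and Teng [4], cope with such gaps by running several copies of a computation, of which only a few can fail. This gives an approximate value. We need the exact value, including on inputs where a tested quantity is zero or arbitrarily small.

We let each copy choose the tolerance of the next one. Rounds of refinement of this kind appear, for linear tests, in the work of Meyer auf der Heide [13] and of Frank and Tardos [7]. Our process ends after $n+1$ copies, because $n+1$ algebraic functions of $n$ variables cannot take values on $n+1$ widely separated scales. The outputs of the copies also record the discontinuities of $f$ near the input. We show that the number of jumps among these outputs is at most $\tau(f)$, and that it suffices to branch on this number.

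### 1.1 Notations

Vectors are written in bold, and $\|\mathbf x\|$ is the Euclidean norm. We also use the following.

- $a^\dagger$: the number $1/a$ if $a\ne0$, and $0$ if $a=0$.
- $a_+$: the number $\max(a,0)$.
- $\operatorname{clip}(a;c)$: the point of $[-c,c]$ nearest to $a$, for $c\ge0$.

A sequence *stays away* from a point if its distance to that point is bounded below by a positive constant.

### 1.2 Organization of the Paper

Section 2 defines the models and states our tool from real algebraic geometry. Section 3 simulates an algorithm at $n+1$ scales. Section 4 answers the Finiteness and Continuity Questions, and Section 5 answers the Trade-off Question. Section 6 gives consequences and open questions.

## 2 Programs, Trees and Cusps

### 2.1 Programs and Circuits

**Definition 1 (Program).** *A program of size $s$ is a list of registers $z_1,\dots,z_s$, some of which are marked as outputs. The first $n$ hold the input. Every other register is one of*

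$$1,\qquad z_a\pm z_b,\qquad z_az_b,\qquad \max(z_a,z_b),\qquad \sqrt{|z_a|},\qquad z_a^\dagger ,$$

*where $z_a$ and $z_b$ are earlier registers. The argument of a $\dagger$ is called a test.*

The indicator of $z>0$ is $z_+z^\dagger$, so programs can compare and select. By the standard simulation of machines by circuits [2], an algebraic algorithm with rational constants and running time $T$ unrolls into a program of size polynomial in $n$ and $T$. The only discontinuous operation in a program is $\dagger$.

**Definition 2 (Circuit).** *A circuit is a straight-line computation that uses rational constants and the gates $+,-,\times,\nu$. Its size includes the bit lengths of its constants.*

Since $|\nu(a,b)|\le\sqrt{|a|}$, the gate $\nu$ is continuous, and so is every circuit.

**Property 1 (Derived Gates).** *Circuits of constant size compute $|a|$, $\sqrt{|a|}$, $\max$, $\min$, $\operatorname{clip}$, and $1/c$ for $c\ge1$.*

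*Proof.* We have $|a|=\nu(a^2,0)$, $\sqrt{|a|}=\nu(|a|,0)$, $\max(a,b)=(a+b+|a-b|)/2$, and $1/c=\nu(1,\sqrt{c^2-1})^2$. □

A subset of $\mathbb R^k$ has *description size* at most $\ell$ if it is defined by an existential formula of length at most $\ell$. Here the atoms are polynomial equations and inequalities, integer coefficients are written in binary, and monomials are written out as products.

Every register or gate is specified by a constant number of atoms. For instance, $z=t^\dagger$ means $(zt=1)\vee(t=0\wedge z=0)$. Hence the graph of a program or circuit has description size polynomial in its size.

**Definition 3 (Problem).** *A problem of size $s\ge2$ is a pair $(P,K)$, where $P$ is a program of size at most $s$ with $n$ inputs, and $K\subseteq\mathbb R^n$ is a closed set of description size at most $s$. Its function $f$ is the output map of $P$, restricted to $K$.*

The main case is $K=\mathbb R^n$.

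### 2.2 Topological Complexity

**Definition 4 (Topological Complexity).** *A tree for $f$ is a finite binary tree of the following kind. Let $X_v\subseteq K$ be the set of inputs that reach the node $v$. Each internal node $v$ carries a continuous function $g_v:X_v\to\mathbb R$. It sends $\mathbf x$ to the right if $g_v(\mathbf x)>0$, and to the left otherwise. At each leaf $v$, the restriction of $f$ to $X_v$ is continuous. The least number of internal nodes in such a tree is $\tau(f)$.*

Let $D_0=K$. Let $D_{i+1}$ be the set of points $\mathbf x\in K$ for which some sequence $\mathbf x_q\in D_i$ converges to $\mathbf x$ while $f(\mathbf x_q)$ stays away from $f(\mathbf x)$. The following is a form of Hertling's lower bound [10].

**Proposition 1 (Nested Discontinuities).** *If $D_i\neq\emptyset$, then $\tau(f)\ge i$.*

*Proof.* Take a tree with $k$ internal nodes. Number its leaves $0,\dots,k$ from left to right, and let $L(\mathbf x)$ be the leaf reached by $\mathbf x$.

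Suppose $\mathbf x_q\to\mathbf x$. At a node where $\mathbf x$ turns right, every $\mathbf x_q$ with large $q$ that reaches the node also turns right. So $L(\mathbf x_q)\ge L(\mathbf x)$ for large $q$. If $f(\mathbf x_q)$ stays away from $f(\mathbf x)$, then the inequality is eventually strict, by continuity at the leaf. By induction, $L\le k-i$ on $D_i$. □

### 2.3 Cusps

**Definition 5 (Cusp).** *For $E\ge2$, the cusp $C_k(E)$ is the set of $\mathbf t\in\mathbb R^k$ such that*

$$0<t_1\le2^{-E}\qquad\text{and}\qquad 0<t_{i+1}\le t_i^E\quad\text{for }1\le i<k .$$

A set with a short description cannot distinguish between two points of a thin cusp. This is a standard consequence of quantifier elimination.

**Lemma 1 (All or Nothing).** *There is a constant $c_0$ with the following property. If $S\subseteq\mathbb R^k$ has description size at most $\ell$, where $\ell\ge\max(k,2)$, and $E\ge2^{\ell^{c_0}}$, then $S$ either contains $C_k(E)$ or is disjoint from it.*

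*Proof.* See Appendix A. □

We will use two special cases, under the same hypotheses.

- **(C1)** If $S$ has empty interior, then it is disjoint from the cusp.
- **(C2)** If $k=2$, and for each $a>0$ we have $(a,b)\notin S$ for all sufficiently small $b>0$, then $S$ is disjoint from the cusp.

## 3 Simulating a Program at $n+1$ Scales

Fix a problem $(P,K)$ of size $s$. Below we define several sets from $P$ and $K$ alone, each of description size $s^{O(1)}$. We set $E=2^{s^c}$, where the integer $c$ is an absolute constant so large that Lemma 1 applies to all of them. Since $E$ is a power of two, circuits of size $O(\log E)$ compute $E$-th powers and $E$-th roots of nonnegative numbers.

### 3.1 Tolerant Runs

**Definition 6 (Run).** *Let $0\le\delta<\gamma$. The $(\gamma,\delta)$-run on $\mathbf x$ executes $P$ with the following rule in place of $t^\dagger$:*

- *if $|t|\ge\gamma$, the result is $1/t$;*
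- *if $|t|\le\delta$, the result is $0$, and we say that the test is rounded;*
- *otherwise, the run aborts.*

*The residual of a completed run is the largest $|t|$ among its rounded tests, or $0$ if there are none.*

A completed run with residual $0$ is the exact execution of $P$. A completed $(\gamma,\delta)$-run with residual $r$ is also the $(\gamma',\delta')$-run whenever $r\le\delta'<\gamma'\le\gamma$.

**Lemma 2 (Limits of Runs).** *Let $\mathbf x_q\to\mathbf x$ in $K$, and fix $\gamma>0$.*

**A.** *If $\delta$ is fixed and the $(\gamma,\delta)$-runs on all $\mathbf x_q$ complete, then so does the run on $\mathbf x$, and their outputs converge to its output.*

**B.** *If $\delta_q\to0$ and the $(\gamma,\delta_q)$-runs on $\mathbf x_q$ complete, then their outputs converge to $f(\mathbf x)$.*

*Proof.* We show by induction that each register converges to its value in the run on $\mathbf x$ (for **A**), or in the exact execution on $\mathbf x$ (for **B**). Only $\dagger$ needs attention. Let its tests be $t_q\to t$.

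For **A**, the rule of Definition 6 is a continuous function on the closed set $\{|t|\le\delta\}\cup\{|t|\ge\gamma\}$.

For **B**, suppose first that $t=0$. Then eventually $|t_q|<\gamma$, so the result is $0=t^\dagger$. If $t\neq0$, then eventually $|t_q|>\delta_q$, so the result is $1/t_q\to t^\dagger$. □

### 3.2 A Circuit for One Run

We represent all registers by numerators over a common denominator $W$, which vanishes whenever a test is undecided. Let

$$m_0(\mathbf x)=\frac1{2+2\|\mathbf x\|^2}.$$

**Lemma 3 (One Run).** *There is a circuit of size $O(s^2)$, with inputs $(\mathbf x,\gamma,\delta)$ and outputs $W,\mathbf Z,M$, all of whose outputs vanish when $\gamma=\delta=0$. When $0<\delta<\gamma\le1$, it satisfies $0\le W\le1$, $0\le M\le\gamma$, and the following.*

**A.** *If $W=0$, then $\mathbf Z=\mathbf 0$. If $W>0$, then the $(\gamma,\delta)$-run on $\mathbf x$ completes, its output is $\mathbf Z/W$, and its residual is at most $M/W$.*

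**B.** *If $M>0$, then the run meets a test $t$ with $M\le|t|<2\gamma$.*

**C.** *If $M=0$, then $W>0$ and the run is exact.*

*Proof.* Start with $W=\gamma m_0$ and $Z_i=Wx_i$ for $i\le n$. To process a later register $z_i$, compute $\lambda$ and $V$ as in Figure 1. Then multiply $W$ and all earlier numerators by $\lambda$, and set $Z_i=V$. At the end, $\mathbf Z$ consists of the numerators of the output registers.

| Register | $\lambda$ | $V$ |
|---|---|---|
| $1$ | $1$ | $W$ |
| $z_a\pm z_b$ | $1/2$ | $(Z_a\pm Z_b)/2$ |
| $z_az_b$ | $W$ | $Z_aZ_b$ |
| $\max(z_a,z_b)$ | $1$ | $\max(Z_a,Z_b)$ |
| $\sqrt{\lvert z_a\rvert}$ | $1$ | $\sqrt{\lvert WZ_a\rvert}$ |
| $z_a^\dagger$ | $uZ_a^2+v$ | $uZ_aW^2$ |

Figure 1: One step of the simulation, where $u=(|Z_a|-\gamma W)_+$ and $v=(\delta W-|Z_a|)_+$

At most one of $u$ and $v$ is positive. By induction, every $\lambda$ lies in $[0,1]$ and every numerator lies in $[-1,1]$. In particular, $W$ never increases.

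As long as $W>0$, each quotient $Z_l/W$ equals the value of $z_l$ in the run. This is immediate for the first five rows. In the last row, let $t=Z_a/W$.

- If $u>0$, then $|t|>\gamma$ and $V/(\lambda W)=1/t$.
- If $v>0$, then $|t|<\delta$ and $V=0$.
- If $u=v=0$, then $W$ and all numerators become zero and remain zero.

Just before each $\dagger$, we also compute

$$\rho=\min\bigl(|Z_a|,\ 2\gamma W-|Z_a|\bigr)_+ .$$

This is $W\cdot\min(|t|,2\gamma-|t|)_+$ if the current $W$ is positive, and $0$ otherwise. Let $M$ be the largest $\rho$, or $0$ if there are no tests. Then $M\le\gamma$, and **B** holds.

For a rounded test, $\rho$ equals $|t|$ times the current denominator, which is at least the final one. This gives the bound on the residual in **A**.

If $M=0$, then by induction $W$ stays positive and every test is either $0$ or at least $2\gamma$ in absolute value. This gives **C**. Finally, if $\gamma=\delta=0$, then $W$ and all numerators are zero from the start. □

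### 3.3 Choosing the Scales

We chain $n+1$ copies of this circuit, which we call *levels*. For $j=0,\dots,n$, set

$$\gamma_j=m_j^{2E},\qquad \delta_j=\gamma_j^E,\qquad (W_j,\mathbf Z_j,m_{j+1})=(W,\mathbf Z,M)(\mathbf x,\gamma_j,\delta_j). \tag{1}$$

All these quantities are continuous functions of $\mathbf x$, computed by a circuit of size $s^{O(1)}$. They satisfy $0\le m_{j+1}\le\gamma_j\le m_j\le1/2$. Since $\gamma_j\le m_0$, we also have

$$m_j>0\quad\Longrightarrow\quad(\gamma_j,\delta_j)\in C_2(E)\ \text{ and }\ \|\mathbf x\|\le1/\gamma_j. \tag{2}$$

When $W_j>0$, we write $\mathbf y_j=\mathbf Z_j/W_j$.

**Theorem 1 ($n+1$ Scales Suffice).** *For every $\mathbf x\in K$, we have $m_{n+1}=0$. If $j^*=j^*(\mathbf x)$ is the largest $j$ with $m_j>0$, then $W_{j^*}>0$ and $\mathbf y_{j^*}=f(\mathbf x)$.*

*Proof.* Suppose $m_{n+1}>0$. By Lemma 3.B, the run at each level $j$ meets a test $t_j$ with

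$$0<m_{j+1}\le|t_j|<2m_j^{2E}\le m_j^E .$$

Therefore $(|t_0|,\dots,|t_n|)\in C_{n+1}(E)$.

Let $P_j$ be the program obtained from $P$ by replacing with $0$ every $\dagger$ that this run rounded before meeting $t_j$. Then $t_j=p_j(\mathbf x)$, where $p_j:\mathbb R^n\to\mathbb R$ is a register of $P_j$. The set

$$S=\bigl\{(|p_0(\mathbf x')|,\dots,|p_n(\mathbf x')|)\ \big|\ \mathbf x'\in\mathbb R^n\bigr\}\subseteq\mathbb R^{n+1}$$

has description size $s^{O(1)}$, whichever tests were rounded. It is a semialgebraic image of $\mathbb R^n$, so its dimension is at most $n$ [3, Section 2.8]. By (C1), it is disjoint from the cusp, which is a contradiction.

The second statement follows from Lemma 3.C. □

## 4 Open Sets and Continuous Functions

In this section $f$ is real-valued, and we write $Z_j$ and $y_j$ for the outputs of level $j$.

### 4.1 Soundness of Runs

**Lemma 4 (Soundness).** *Let $\mathbf x\in K$, $(\gamma,\delta)\in C_2(E)$ and $\|\mathbf x\|\le1/\gamma$. Suppose that the $(\gamma,\delta)$-run on $\mathbf x$ completes, with output $y$ and residual $r$.*

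**A.** *If $f$ is lower semicontinuous, then $y\le f(\mathbf x)+\gamma$.*

**B.** *If $f$ is continuous, then $|y-f(\mathbf x)|\le r^{1/E}\le\gamma$.*

*Proof.* For **A**, let $S$ be the set of pairs $(\gamma,\delta)$ with $0<\delta<\gamma$ for which some $\mathbf x\in K$ with $\|\mathbf x\|\le1/\gamma$ has a completed run with $y>f(\mathbf x)+\gamma$.

Fix $\gamma$, and suppose that $(\gamma,\delta_q)\in S$ for a sequence $\delta_q\to0$. Passing to a subsequence, we may assume that the witnesses $\mathbf x_q$ converge to some $\mathbf x\in K$. By Lemma 2.B, their outputs converge to $f(\mathbf x)$. Hence $\limsup f(\mathbf x_q)\le f(\mathbf x)-\gamma$, which contradicts lower semicontinuity. By (C2), $S$ is disjoint from the cusp.

For **B**, applying this argument to both $f$ and $-f$ gives $|y-f(\mathbf x)|\le\gamma$. If $r=0$, the run is exact. Otherwise $0<r^{1/E}\le\gamma$, so the run is also the $(r^{1/E},r)$-run. This pair satisfies the hypotheses of the lemma, and so $|y-f(\mathbf x)|\le r^{1/E}$. □

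### 4.2 Open Sets

**Theorem 2 (Efficient Finiteness Theorem).** *Let $(P,K)$ be a problem whose function is the indicator of a set $U$ that is open in $K$. In polynomial time one can construct a circuit $h\ge0$ such that, for all $\mathbf x\in K$,*

$$h(\mathbf x)>0\iff\mathbf x\in U .$$

*If $P$ takes no square roots, then $h$ can be built from rational constants and $+,-,\times,\max$ alone.*

*Proof.* Let $h=\sum_{j=0}^n(Z_j-W_j/2)_+$.

If $\mathbf x\in U$, then by Theorem 1 the term of level $j^*$ equals $W_{j^*}/2>0$.

Suppose $\mathbf x\notin U$. Terms with $W_j=0$ vanish. If $W_j>0$, then $m_j>0$. The indicator of $U$ is lower semicontinuous, so (2) and Lemma 4.A give $y_j\le\gamma_j<1/2$. Thus $h(\mathbf x)=0$.

If $P$ takes no square roots, then $h$ is obtained from $\mathbf x$ and $m_0$ by rational constants and $+,-,\times,\max$. Represent each value as a fraction with positive denominator, using $\max(a/b,c/d)=\max(ad,cb)/(bd)$, and output the numerator of $h$. □

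### 4.3 Continuous Functions

To compute $f$ itself, we must divide by $W_{j^*}$ without knowing $j^*$. We will let each level correct the current estimate of $f$ by an amount that tends to zero with $W_j$. The next lemma supplies this correction, and the one after it shows that the permitted amount is large enough.

**Lemma 5 (Damped Division).** *Let $A=2^k$ with $k\ge1$. A circuit of size $O(k)$ computes a function $Q_A$ such that $Q_A(a,0)=0$ and*

$$Q_A(a,b)=\operatorname{clip}(a/b;\,b^{1/A})\qquad\text{for }0<b\le1 .$$

*Proof.* For $b\ge0$, put $a'=\operatorname{clip}(a;b^2)$ and $R(a,b)=\nu\bigl(a',\sqrt{b^4-a'^2}\bigr)$. Then $R(a,0)=0$, and for $b>0$ we have $R(a,b)=a'/b=\operatorname{clip}(a/b;b)$.

Let $b_i=b^{1/2^i}$, $a_0=a$, and $a_i=R(a_{i-1},b_i)$. For $b>0$, induction gives $a_i=\operatorname{clip}(ab_i/b;\,b_i)$ for all $i\ge1$. Set $Q_A=R(a_k,b_k)$. This equals $\operatorname{clip}(\operatorname{clip}(a/b;1);b_k)$, which is $\operatorname{clip}(a/b;b_k)$ because $b_k\le1$. □

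**Lemma 6 (Progress).** *There is a power of two $G\ge E$, with $\log G=s^{O(1)}$, such that $W_j+m_{j+1}>2m_j^G$ whenever $m_j>0$.*

*Proof.* Let $S_j$ be the set of pairs $(a,b)$ for which some $\mathbf x\in\mathbb R^n$ has $m_j\ge a$ and $W_j+m_{j+1}\le b$. The circuit (1) is already fixed, so these sets have description size $s^{O(1)}$. Choose a power of two $E'\ge E$, with $\log E'=s^{O(1)}$, for which Lemma 1 applies to them.

For $a>0$, the set $\{m_j\ge a\}$ is compact, because $m_j\le m_0$. On this set $W_j+m_{j+1}$ is continuous, and it is positive by Lemma 3.C. By (C2), $S_j$ is disjoint from $C_2(E')$.

Taking $a=m_j^{E'}$ and $b=a^{E'}$ gives $W_j+m_{j+1}>m_j^{E'^2}$. Since $m_j\le1/2$, the choice $G=2E'^2$ works. □

**Theorem 3 (Continuous Functions Need No Branching).** *Let $(P,K)$ be a problem whose function $f$ is continuous on $K$. In polynomial time one can construct a circuit that agrees with $f$ on $K$. The same holds for vector-valued $f$.*

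*Proof.* We treat each coordinate of $f$ separately.

We first reduce to the case $|f|\le m_0$. Consider the pairs $(a,b)$ for which some $\mathbf x\in K$ has $a\|\mathbf x\|\le1$ and $b|f(\mathbf x)|\ge1$. Since $f$ is bounded on compact sets, (C2) applies. Taking $a=m_0^E$ and $b=a^E$ gives $|f|<m_0^{-E^2}$.

Hence $\tilde f=m_0^{2E^2}f$ satisfies $|\tilde f|\le m_0$. It is continuous and has a program of size $s^{O(1)}$. A circuit recovers $f$ from $\tilde f$ by multiplying by $(2+2\|\mathbf x\|^2)^{2E^2}$. We replace $f$ by $\tilde f$, and choose $E$, $G$ and the levels (1) for this new problem.

Let $B_j=(2G)^j$. Define $g_0=0$ and

$$g_{j+1}=g_j+Q_{GB_j}(Z_j-g_jW_j,\ W_j),\qquad j=0,\dots,n .$$

This is a circuit of size $s^{O(1)}$, since $\log(GB_j)=O(n\log G)$. If $W_j=0$, then $g_{j+1}=g_j$. Otherwise, $g_{j+1}$ is the point nearest to $y_j$ in the interval

$$I_j=\bigl[\,g_j-W_j^{1/(GB_j)},\ g_j+W_j^{1/(GB_j)}\,\bigr].$$

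We prove by induction that, on $K$,

$$|f-g_j|\le m_j^{1/B_j}. \tag{3}$$

This holds for $j=0$. Assume it for $j$, and consider three cases.

**Case 1:** $m_j=0$. Then $g_j=f$ and $W_j=0$, so $g_{j+1}=f$.

**Case 2:** $m_j>0$ and $m_{j+1}\ge m_j^{2G}$. Either $g_{j+1}=g_j$, or $g_{j+1}$ lies between $g_j$ and $y_j$. In the latter case, Lemma 4.B gives $|y_j-f|\le\gamma_j\le m_j^{1/B_j}$. In both cases,

$$|f-g_{j+1}|\le m_j^{1/B_j}\le m_{j+1}^{1/B_{j+1}} .$$

**Case 3:** $m_j>0$ and $m_{j+1}<m_j^{2G}$. By Lemma 6, $W_j>m_j^G>\sqrt{m_{j+1}}$. The first inequality and (3) show that $f\in I_j$, so $|f-g_{j+1}|\le|f-y_j|$. The second inequality and Lemma 3.A show that the residual at level $j$ is at most $\sqrt{m_{j+1}}$. By Lemma 4.B,

$$|f-g_{j+1}|\le m_{j+1}^{1/(2E)}\le m_{j+1}^{1/B_{j+1}} .$$

This proves (3). By Theorem 1, $m_{n+1}=0$, and therefore $g_{n+1}=f$. □

## 5 Optimal Branching at Polynomial Cost

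We now return to an arbitrary problem, whose function may be vector-valued and discontinuous.

### 5.1 The Main Result

**Theorem 4 (Main).** *Let $(P,K)$ be a problem of size $s$, with $n$ inputs and function $f$. Then $\tau(f)\le n$. Given the problem and an integer $k$ with $\tau(f)\le k\le n$, one can construct in polynomial time a tree for $f$ such that*

1. *the tree has $k$ internal nodes and depth $\lceil\log_2(k+1)\rceil$;*
2. *the function tested at each internal node is computed by a circuit of size $s^{O(1)}$;*
3. *at each leaf, $f$ is computed by $s^{O(1)}$ circuit gates and one division by a positive number.*

The tree branches on a single integer, which counts the jumps among $\mathbf y_0,\dots,\mathbf y_{j^*}$.

### 5.2 Counting Jumps

**Definition 7 (Jump Number).** *Let $\mathbf x\in K$ and $j<j'\le j^*(\mathbf x)$. We write $j\to j'$ if $W_j>0$, $W_{j'}>0$, and*

$$\min\bigl(\gamma_j,\ W_j,\ \|\mathbf y_j-\mathbf y_{j'}\|\bigr)>m_{j+1}^{1/(2E)} . \tag{4}$$

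*The jump number $J(\mathbf x)$ is the largest number of arrows in a chain that ends at $j^*(\mathbf x)$.*

Clearly $0\le J\le n$. A program of size $s^{O(1)}$ computes $J$: it evaluates (1) and (4), and then finds a longest path in an acyclic graph on $n+1$ vertices.

**Lemma 7 (Discontinuities Create Jumps).** *Each set $\{J\ge i\}$ is open in $K$, and $f$ is continuous on each set $\{J=i\}$.*

*Proof.* Let $\mathbf x_q\to\mathbf x$ in $K$ and let $e=j^*(\mathbf x)$. Since $m_e(\mathbf x)>0$, we have $j^*(\mathbf x_q)\ge e$ for large $q$. The inequality (4) is strict, and its terms are continuous where the denominators are positive. So a longest chain at $\mathbf x$ remains a chain at $\mathbf x_q$ for large $q$. It ends at $e$, and

$$\mathbf y_e(\mathbf x_q)\to\mathbf y_e(\mathbf x)=f(\mathbf x).$$

We consider two kinds of sequences.

First, suppose that $f(\mathbf x_q)$ stays away from $f(\mathbf x)$. For large $q$, the distance between $\mathbf y_e(\mathbf x_q)$ and $f(\mathbf x_q)$ is then bounded below. By Theorem 1, $j^*(\mathbf x_q)>e$. The values of $\gamma_e$ and $W_e$ at $\mathbf x_q$ are also bounded below, whereas $m_{e+1}(\mathbf x_q)\to0$. Hence $e\to j^*(\mathbf x_q)$, and $J(\mathbf x_q)\ge J(\mathbf x)+1$ for large $q$.

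Second, suppose that $f(\mathbf x_q)\to f(\mathbf x)$. If the chain has a last arrow $j\to e$, then $j\to j^*(\mathbf x_q)$ also holds for large $q$, because the output at level $j^*(\mathbf x_q)$ tends to $\mathbf y_e(\mathbf x)$. Hence $J(\mathbf x_q)\ge J(\mathbf x)$ for large $q$.

Every sequence converging to $\mathbf x$ has a subsequence of one of these two kinds. Both statements follow. □

**Lemma 8 (Jumps Certify Discontinuities).** *If $J(\mathbf x)=i$ for some $\mathbf x\in K$, then $D_i\neq\emptyset$.*

*Proof.* We may assume $i\ge1$. Call a point $\mathbf x'\in K$ a *witness* for $(a_1,b_1,\dots,a_l,b_l)$ if

- $\|\mathbf x'\|\le1/a_1$;
- for each $p\le l$, we have $0<b_p<a_p$, and the $(a_p,b_p)$-run on $\mathbf x'$ completes, with output $\mathbf u_p$;
- $\|\mathbf u_p-\mathbf u_{p+1}\|\ge a_p$ for each $p\le l$, where $\mathbf u_{l+1}=f(\mathbf x')$.

**Part 1.** We show that some point of $C_{2i}(E)$ has a witness. Let $j_1\to\dots\to j_{i+1}=j^*$ be a chain at $\mathbf x$. For $p\le i$, put

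$$a_p=m_{j_p+1}^{1/(2E)}>0\qquad\text{and}\qquad b_p=a_p^E .$$

By (4), $a_p<\gamma_{j_p}$ and $a_p<W_{j_p}$. By Lemma 3.A, the residual at level $j_p$ is less than $a_p^{2E-1}\le b_p$. So the run at this level is also the $(a_p,b_p)$-run. By (2) and (4), $\mathbf x$ is a witness.

The parameters lie in the cusp. Indeed, $a_1<\gamma_{j_1}\le2^{-E}$, and for $p<i$,

$$a_{p+1}<\gamma_{j_{p+1}}\le m_{j_p+1}^{2E}=a_p^{4E^2}\le b_p^E .$$

The set of tuples in $\mathbb R^{2i}$ that have a witness is defined from $P$ and $K$ alone, and has description size $s^{O(1)}$. By Lemma 1, *every* point of $C_{2i}(E)$ has a witness.

**Part 2.** We show, for $l=i,i-1,\dots,1$, that every point of $C_{2l}(E)$ has a witness in $D_{i-l}$. Part 1 is the case $l=i$.

Assume the statement for $l$. Fix $(a_1,b_1,\dots,a_{l-1},b_{l-1})$ in the cusp, and let $a_l=b_{l-1}^E$, where $b_0=1/2$. Let $b_l$ tend to zero, and choose witnesses $\mathbf x_q\in D_{i-l}$. They are bounded, so we may assume that they converge to some $\mathbf x'\in K$.

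By Lemma 2.B, $\mathbf u_l(\mathbf x_q)\to f(\mathbf x')$. Since $\|\mathbf u_l(\mathbf x_q)-f(\mathbf x_q)\|\ge a_l$, a tail of the sequence $f(\mathbf x_q)$ stays away from $f(\mathbf x')$. Therefore $\mathbf x'\in D_{i-l+1}$.

If $l>1$, then by Lemma 2.A the first $l-1$ runs complete on $\mathbf x'$, and their outputs are the limits of those on $\mathbf x_q$. The first $l-1$ distance inequalities pass to the limit. The last of them becomes $\|\mathbf u_{l-1}(\mathbf x')-f(\mathbf x')\|\ge a_{l-1}$. Hence $\mathbf x'$ is a witness for the shorter tuple, which proves the statement for $l-1$.

If $l=1$, we have found a point $\mathbf x'\in D_i$. □

### 5.3 Construction of the Tree

*Proof of Theorem 4.* By Lemma 7, each set $U_i=\{J\ge i\}$ is open in $K$. Its indicator has a program of size $s^{O(1)}$. For $1\le i\le n$, let $h_i$ be the circuit that Theorem 2 gives for $U_i$. Let $h_0=1$ and $h_{n+1}=0$.

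For $0\le i\le n$, the set

$$K_i=\bigl\{(\mathbf x,w)\in K\times\mathbb R\ \big|\ w\,h_i(\mathbf x)=1,\ h_{i+1}(\mathbf x)=0\bigr\}$$

is closed, has description size $s^{O(1)}$, and projects onto $\{J=i\}$. By Lemma 7, the map $(\mathbf x,w)\mapsto f(\mathbf x)$ is continuous on $K_i$. Theorem 3 gives a circuit $F_i$ for this map, so that

$$J(\mathbf x)=i\quad\Longrightarrow\quad f(\mathbf x)=F_i\bigl(\mathbf x,\,1/h_i(\mathbf x)\bigr). \tag{5}$$

Now let $k\le n$ be any upper bound on $J$. Our tree finds $J(\mathbf x)\in\{0,\dots,k\}$ by binary search with the tests $h_i(\mathbf x)>0$, and then evaluates (5). It has the three stated properties.

The choice $k=n$ is always allowed, so $\tau(f)\le n$. By Lemma 8 and Proposition 1, $J\le\tau(f)$ on $K$. Hence every $k$ with $\tau(f)\le k\le n$ is allowed. □

## 6 Extensions and Conclusion

### 6.1 Remarks

The bound $\tau(f)\le n$ is tight. If $f$ counts the nonzero coordinates of $\mathbf x\in\mathbb R^n$, then every point with exactly $i$ zero coordinates lies in $D_i$, so $\tau(f)=n$. Thus $\lceil\log_2(n+1)\rceil$ tests on a computation path always suffice and are sometimes necessary. This is the same number as in Markov's theorem on negations.

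Theorem 3 needs some gate that is not locally Lipschitz. The function $R(a,|b|)$ from Lemma 5 is continuous and piecewise rational. But $R(b^2,b)-R(0,b)=b$ for $b>0$, so it is not Lipschitz near the origin. It therefore cannot be built from $+,-,\times,\max$ and divisions by nonvanishing functions.

Theorem 3 turns strongly polynomial algorithms for continuous functions into circuits. For example, Ye [19] showed that policy iteration is strongly polynomial for each fixed discount factor.

**Corollary 1.** *For each fixed rational discount factor in $(0,1)$, the optimal values of a Markov decision process are computed exactly, from its rewards and transition probabilities, by circuits of polynomial size.*

Theorem 2 gives a branch-free form of Smale's ninth problem [16].

**Corollary 2.** *Feasibility of real linear programs has a polynomial-time algorithm, with rational constants and no square roots, if and only if the following holds. Given $d$ and $n$ in unary, one can construct in polynomial time a straight-line computation over $\{+,-,\times,\max\}$ and rational constants that vanishes exactly on the $d\times n$ matrices whose columns contain $\mathbf 0$ in their convex hull.*

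*Proof.* These matrices form a closed set, so one direction follows from Theorem 2 applied to the complement.

Conversely, feasibility reduces to deciding whether a vector $\mathbf c$ lies in the cone of a finite set $S$. If $\mathbf 0\notin\operatorname{conv}(S\cup\{-\mathbf c\})$, the answer is no. Otherwise, delete vectors one at a time to find a minimal $T\subseteq S\cup\{-\mathbf c\}$ with $\mathbf 0\in\operatorname{conv}T$. By minimality, all coefficients of this convex combination are positive.

If $-\mathbf c\in T$, the answer is yes. If not, the cone of $T$ is its linear span. We then project $\mathbf c$ and $S\setminus T$ onto the orthogonal complement of this span, which preserves the answer, and repeat with fewer vectors. □

All our bounds count exact arithmetic operations. The circuits form doubly exponentially small numbers, and we make no claim about their numerical stability.

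### 6.2 Open Questions

Theorem 4 concerns functions. Many numerical problems, such as approximating the roots of a polynomial, allow several correct outputs. A fast algorithm for such a problem may select its outputs in a needlessly discontinuous way.

**Question 1 (Search Problems).** *If a search problem is solvable in polynomial time, is it solvable in polynomial time with the least possible number of branching nodes?*

Our levels run one after another, and the powers in (1) take polynomially many sequential steps.

**Question 2 (Depth).** *Does Theorem 3 hold with circuits whose depth is polynomial in the depth of the program and the logarithm of its size?*

## A Proof of Lemma 1

We use quantifier elimination over the reals [1, Theorem 14.16] in the following form. An existential formula of length $\ell$ is equivalent to a quantifier-free formula whose polynomials have integer coefficients, and whose degrees and coefficient bit lengths are at most $2^{\ell^{O(1)}}$.

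So there is a bound $\Delta=2^{\ell^{O(1)}}$ such that membership in $S$ is determined by the signs of nonzero integer polynomials of degree at most $\Delta$, in each of which the absolute values of the coefficients sum to at most $2^\Delta$. Choose $c_0$ so that $E>2\Delta$.

Let $p$ be one of these polynomials, let $\mathbf t\in C_k(E)$, and put $t_0=1/2$. Order the monomials of $p$ by the exponent of $t_k$, then by that of $t_{k-1}$, and so on. Let $\mathbf t^\alpha$ be the first in this order. For any other monomial $\mathbf t^\beta$, let $i$ be the largest index with $\beta_i\ne\alpha_i$. Then $\beta_i>\alpha_i$, and

$$\frac{\mathbf t^\beta}{\mathbf t^\alpha}\ \le\ t_i\prod_{1\le l<i}t_l^{-\alpha_l}\ \le\ t_{i-1}^{E-\Delta}\ \le\ 2^{\Delta-E}.$$

The other terms of $p$ therefore sum to at most $2^{2\Delta-E}\,\mathbf t^\alpha<\mathbf t^\alpha$ in absolute value. The coefficient of $\mathbf t^\alpha$ is a nonzero integer, so $p(\mathbf t)\ne0$.

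The cusp is connected, since it is the image of $(0,1]^k$ under the continuous map defined by $t_i=u_it_{i-1}^E$. Hence each $p$ has constant sign on the cusp, and membership in $S$ is constant there. □
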